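\documentclass[reqno,oneside,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\widehat{\mathcal W}}
\newcommand{\e}{\mathrm e}
\newcommand{\eprint}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}

\title[The Free Energy from a Single Constraint]{The Free Energy of a Super Quantum Airy Structure\\ from a Single Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

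\begin{abstract}
We give a short proof of the theorem of Bouchard, Ciosmak, Hadasz, Osuga, Ruba and Su\l kowski that every super quantum Airy structure has a unique free energy. We replace the constraints $L_iZ=0$ by the single equation $\sum_i x^iL_iZ=0$. This equation is triangular, and has a unique solution of the required form whether or not the $L_i$ are in involution. When they are, one commutator shows that the solution satisfies each constraint separately. No compatibility condition is checked during the construction, and the Poincar\'e lemma is not used. The proof covers infinitely many variables, operators of infinite order, operator-valued structure constants, and the extra fermionic variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many generating functions in enumerative geometry and mathematical physics are computed by the Chekhov-Eynard-Orantin topological recursion \cite{CE,EO}. Quantum Airy structures \cite{KS,ABCD} isolate the algebra behind this recursion: a family of differential operators $L_i=\hbar\partial_i+\cdots$, one for each variable $x^i$, which generates an involutive left ideal. Their usefulness rests on a theorem of Kontsevich and Soibelman, according to which the constraints $L_iZ=0$ have exactly one normalized solution $Z=\e^{F/\hbar}$. Bouchard, Ciosmak, Hadasz, Osuga, Ruba and Su\l kowski extended the theorem to super vector spaces \cite[Theorem 2.10]{SQAS}, where the operators may also depend on one odd variable that has no constraint of its own. Their result underlies the $\mathcal N=1$ super topological recursion \cite{BO}.

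The constraints are overdetermined, so the substance of the theorem is existence. The proofs known to us follow three routes. The first builds $F$ order by order. At each order one conjugates the operators and their commutation relations by the approximate solution, deduces that the leading error is a closed one-form, and removes it with the Poincar\'e lemma. This is the method of \cite{KS}, of \cite{SQAS}, and of the recent work of Borot, Bouchard and Datta on partial Airy ideals \cite{BBD}. The second route, for quadratic operators, starts from the recursion for the Taylor coefficients of $F$ and verifies by a long calculation that it produces symmetric tensors; see \cite{ABCD} and \cite[Appendix A]{SQAS}. The third is due to Bouchard, Creutzig and Joshi in the bosonic case \cite{BCJ} (see also the lecture notes \cite{LesHouches}). It reduces the $L_i$ modulo their ideal to first order operators, shows that these commute and generate the ideal, and then applies the Poincar\'e lemma. It has the additional merit of describing the whole ideal.

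Our purpose is to give a simpler proof, in which we solve only the one equation
\begin{equation}\label{eq:single}
\sum_i x^iL_i\,Z=0.
\end{equation}
Its leading term is $\hbar$ times the Euler operator $E$, which is diagonal on monomials, so it determines $F$ with no obstruction. Applying $L_j$ to \eqref{eq:single} then shows that the lowest order part of the family $L_jZ$ is annihilated by $1+E$, and hence vanishes. This separates the two difficulties of the problem, which are its nonlinearity in $F$ and the compatibility of the constraints. The first step does not use involutivity, and the second is linear and does not mention $F$. There are no commutation relations to conjugate, no closed forms to integrate, no new generators to construct, and no symmetry to verify. The only sign in the proof multiplies a term that is discarded.

The ingredients have a history. Summing Virasoro constraints against the variables is the standard way to derive cut-and-join formulas for partition functions \cite{MS,CLZ,Alexandrov}, and Mironov, Mishnyakov, Morozov and Rashkov stressed that one such sum determines the partition function of various matrix models \cite{MMMR}. The closest precedent is a lemma of Bonzom, Chapuy and Do\l\k{e}ga \cite[Lemma 2.6]{BCD}, who recover the Virasoro constraints for $b$-monotone Hurwitz numbers from their weighted sum. Bonzom and Nador use the same strategy for $b$-deformed constellations \cite{BN}. Our second step is a version of that lemma for arbitrary super quantum Airy structures, and we claim no priority for its idea. Solving a radial equation first and checking the remaining equations afterwards is also familiar from the proof of the Frobenius theorem along rays \cite[\S10.9]{Dieudonne} and from Fedosov's construction of flat sections \cite{Fedosov}. Our contribution is to show that this method proves the existence theorem for super quantum Airy structures in full generality. No result of the works above is assumed.

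\subsection{Outline}

Section \ref{s:def} recalls the definitions of \cite{SQAS} and states the theorem. The proof occupies section \ref{s:proof} and consists of Lemmas \ref{l:solve} and \ref{l:all}. In section \ref{s:rec} we read off the supersymmetric topological recursion for quadratic operators. We close in section \ref{s:concl} with two questions.

\section{Super Quantum Airy Structures}\label{s:def}

In this section we fix the setting, which is that of \cite[section 2.1]{SQAS}.

\subsection{Background and Notation}

Let $V$ be a super vector space over $\K=\mathbb R$ or $\mathbb C$, with a homogeneous basis $\{x^i\}_{i\in I}$. The set $I\subseteq\{1,2,\ldots\}$ may be finite or infinite. Let $\widetilde V=V\oplus\K^{0|1}$, the second summand being spanned by an odd variable $x^0$. Indices $i,j$ run over $I$, and indices $a,b,c$ over $I\cup\{0\}$. We write $|a|$ for the parity of $x^a$, $\partial_a$ for the left derivative, and $[\cdot,\cdot]$ for the supercommutator. All sums are written explicitly.

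Besides the parity there is a degree, given by
\begin{equation}
\deg x^a=\deg(\hbar\partial_a)=1,\qquad \deg\hbar=2.
\end{equation}
Let $\cR$ be the supercommutative algebra of formal sums $f=\sum_{n\geq0}f^n$, where $f^n$ is a polynomial in the $x^a$, $\hbar$ and $\hbar^{-1}$ which is homogeneous of degree $n$. Write $f^{<n}=\sum_{m<n}f^m$. The ideals $\cR^{\geq n}=\{f: f^{<n}=0\}$ define a complete Hausdorff topology on $\cR$. The series without negative powers of $\hbar$ form the closed subalgebra $\K[[\widetilde V,\hbar]]$.

The completed Weyl algebra $\W=\widehat{\mathcal W_\hbar}(\widetilde V)$ consists of all operators
\begin{equation}\label{eq:D}
D=\sum_\beta c_\beta\,(\hbar\partial)^\beta,\qquad c_\beta\in\K[[\widetilde V,\hbar]],
\end{equation}
where $(\hbar\partial)^\beta$ runs over the nonzero ordered monomials in the $\hbar\partial_a$. Convergence in $\W$ means convergence of each coefficient $c_\beta$.\footnote{In \cite{SQAS} the Weyl algebra is completed for pointwise convergence on $\K[[\widetilde V,\hbar]]$. This is the same topology. Evaluating on the monomials $x^\beta$, in order of increasing length, shows that pointwise convergence implies convergence of each $c_\beta$. The converse is the continuity of $D\mapsto Df$ noted after \eqref{eq:filt}. Since finite sums with polynomial coefficients are dense, the completion consists of all expressions \eqref{eq:D}.}
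A polynomial is annihilated by all but finitely many of the $(\hbar\partial)^\beta$, so $\W$ acts on $\cR$. If $\W^{\geq m}$ denotes the operators whose terms all have degree at least $m$, then
\begin{equation}\label{eq:filt}
\W^{\geq m}\cdot\cR^{\geq n}\subseteq\cR^{\geq m+n}.
\end{equation}
In particular $Df$ is continuous in $f$. It is also continuous in $D$, because modulo $\cR^{\geq n}$ it involves only finitely many $c_\beta$.

\subsection{Definition of Super Quantum Airy Structures}

We give $V^*$ the topology of pointwise convergence, with $\K$ discrete, and let $y_i\in V^*$ be dual to $x^i$.

\begin{definition}[{\cite[Definition 2.3]{SQAS}}]\label{d:SQAS}
A \emph{super quantum Airy structure} on $V$ is an even continuous linear map $L:V^*\to\W$ with the following properties.
\begin{enumerate}
\item The left ideal $\mathfrak L$ of $\W$ generated by $L(V^*)$ satisfies $[\mathfrak L,\mathfrak L]\subseteq\hbar\,\mathfrak L$.
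\item The operators $L_i=L(y_i)$ have the form $L_i=\hbar\partial_i-P_i$ with $P_i\in\W^{\geq2}$.
\end{enumerate}
\end{definition}

Thus $L_i$ has parity $|i|$. By continuity, $L_i\to0$ if $I$ is infinite, and $L(\phi)=\sum_i\phi(x^i)L_i$ for every $\phi\in V^*$. In particular, a closed left ideal which contains all the $L_i$ contains $\mathfrak L$.

\subsection{Free Energy and Partition Function}

Let $\cF$ be the space of even series in $\K[[\widetilde V,\hbar]]$ which vanish at $x=0$ and have no terms of degree less than $3$. For $F\in\cF$ we have $F/\hbar\in\cR^{\geq1}$, so $\e^{\pm F/\hbar}\in\cR$. By the Leibniz rule, the conjugation $\psi_F(D)=\e^{-F/\hbar}\circ D\circ\e^{F/\hbar}$ is the substitution $\hbar\partial_a\mapsto\hbar\partial_a+\partial_aF$. For $D$ as in \eqref{eq:D} this gives
\begin{equation}\label{eq:psi}
\psi_F(D)\cdot1=\e^{-F/\hbar}\,D\bigl(\e^{F/\hbar}\bigr)=\sum_\beta c_\beta\,(\hbar\partial+\partial F)^\beta\cdot1\ \in\ \K[[\widetilde V,\hbar]].
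\end{equation}
One calls $F\in\cF$ a \emph{free energy} of $L$ if $\psi_F(L(\phi))\cdot1=0$ for all $\phi\in V^*$. Equivalently, the \emph{partition function} $Z=\e^{F/\hbar}$ satisfies $L_iZ=0$ for all $i\in I$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 2.10]{SQAS}}]\label{t:main}
For any super quantum Airy structure $L$, there is exactly one $F\in\cF$ which is a free energy of $L$.
\end{theorem}

\section{Existence and Uniqueness}\label{s:proof}

In this section we prove Theorem \ref{t:main} by means of the operator
\begin{equation}
H=\sum_{i\in I}x^iL_i=\hbar E-Q,\qquad\text{where}\qquad E=\sum_{i\in I}x^i\partial_i,\qquad Q=\sum_{i\in I}x^iP_i.
\end{equation}
The sums defining $H$ and $Q$ converge in $\W$ because $L_i\to0$ and $\hbar\partial_i\to0$. The operator $Q$ is even and lies in $\W^{\geq3}$. The Euler operator $E$ multiplies a monomial by the number of its factors $x^i$ with $i\in I$; it counts neither $x^0$ nor $\hbar$.

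\subsection{Solving the Single Constraint}

The first lemma does not use condition (1) of Definition \ref{d:SQAS}.

\begin{lemma}\label{l:solve}
There is exactly one $F\in\cF$ such that $H\e^{F/\hbar}=0$.
\end{lemma}

\begin{proof}
After multiplication by $\e^{-F/\hbar}$ the equation reads
\begin{equation}\label{eq:EF}
EF=\psi_F(Q)\cdot1.
\end{equation}
For any $F\in\cF$ the right-hand side equals $\sum_ix^i\,\psi_F(P_i)\cdot1$, which lies in $\cF$. The only monomials annihilated by $E$ are $\hbar^g$ and $\hbar^gx^0$. The former does not vanish at $x=0$ and the latter is odd, so $E$ is a degree-preserving bijection of $\cF$.

Every term of $Q$ has degree at least $3$, and replacing a factor $\hbar\partial_a$ by $\partial_aF^m$ raises the degree by $m-2>0$. Hence, by \eqref{eq:psi}, the component $F^m$ enters $\psi_F(Q)\cdot1$ only in degrees at least $m+1$. Equation \eqref{eq:EF} is therefore equivalent to the recursion
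\begin{equation}\label{eq:rec}
F^n=E^{-1}\bigl(\psi_{F^{<n}}(Q)\cdot1\bigr)^n,\qquad n\geq3,
\end{equation}
which starts from $F^{<3}=0$ and defines exactly one element of $\cF$.
\end{proof}

\subsection{Recovering All the Constraints}

To leading order $H/\hbar$ is a number operator and the $L_j$ are its annihilation operators. The second lemma says that they annihilate its ground states, for the usual reason that $-1$ is not an eigenvalue.

\begin{lemma}\label{l:all}
If $Z\in\cR$ satisfies $HZ=0$, then $L_jZ=0$ for all $j\in I$.
\end{lemma}

\begin{proof}
Suppose that the series $u_j=L_jZ$ are not all zero, and let $d$ be the lowest degree which occurs in any of them. The closed left ideal $\{D\in\W: DZ\in\cR^{\geq d}\}$ contains all the $L_j$, and hence contains $\mathfrak L$. Condition (1) then gives
\begin{equation}\label{eq:inv}
[L_j,L_i]\,Z\in\hbar\,\mathfrak LZ\subseteq\cR^{\geq d+2}.
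\end{equation}
For fixed $i$ and $j$, expanding the two supercommutators verifies the identity
\begin{equation}
L_j\,x^iL_i=[L_j,x^i]\,L_i+x^iL_i\,L_j+(-1)^{|i||j|}\,x^i\,[L_j,L_i].
\end{equation}
Apply it to $Z$ and work modulo $\cR^{\geq d+3}$. The last term drops out by \eqref{eq:inv}. By condition (2), the operators $[L_j,x^i]$ and $x^iL_i$ differ from $\hbar\delta^i_j$ and $\hbar x^i\partial_i$ by elements of $\W^{\geq3}$. Thus
\begin{equation}
L_j(x^iL_iZ)\equiv\hbar\,\delta^i_j\,u_j+\hbar\,x^i\partial_iu_j \pmod{\cR^{\geq d+3}}.
\end{equation}
Since $L_j$ is continuous and $\cR^{\geq d+3}$ is closed, we may sum over $i$:
\begin{equation}
0=L_jHZ\equiv\hbar\,(1+E)\,u_j \pmod{\cR^{\geq d+3}}.
\end{equation}
In degree $d+2$ this says that $\hbar(1+E)u_j^d=0$. But $1+E$ multiplies each monomial by a positive integer, so $u_j^d=0$ for every $j$. This contradicts the choice of $d$.
\end{proof}

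\begin{proof}[Proof of Theorem \ref{t:main}]
The series $F$ of Lemma \ref{l:solve} is a free energy by Lemma \ref{l:all}. Any free energy $F'$ satisfies $H\e^{F'/\hbar}=\sum_ix^iL_i\e^{F'/\hbar}=0$, so $F'=F$ by Lemma \ref{l:solve}.
\end{proof}

The proof is now complete. The following example shows how the work is divided between the two lemmas.

\begin{example}
Let $V$ be spanned by an even variable $x$ and an odd variable $\theta$, and write $\eta=x^0$. For $\lambda,\mu\in\K$ set
\begin{equation}
L_x=\hbar\partial_x-\lambda\,\theta\eta,\qquad L_\theta=\hbar\partial_\theta-\mu\,x\eta.
\end{equation}
Then $Q=(\lambda+\mu)\,x\theta\eta$. Since $E$ does not count $\eta$, Lemma \ref{l:solve} gives $F=\frac12(\lambda+\mu)\,x\theta\eta$ for all $\lambda$ and $\mu$. On the other hand $[L_\theta,L_\theta]=0$ and
\begin{equation}
[L_x,L_\theta]=\hbar(\lambda-\mu)\,\eta,\qquad L_xZ=\tfrac12(\mu-\lambda)\,\theta\eta\,Z,\qquad L_\theta Z=\tfrac12(\lambda-\mu)\,x\eta\,Z.
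\end{equation}
The individual constraints hold exactly when $\lambda=\mu$, that is, when the operators supercommute.
\end{example}

\begin{remark}
The operator $1+E$ also appears in the integration formula of \cite{SQAS}, as it does in the usual proof of the Poincar\'e lemma. There it is inverted at every order, to produce a primitive of a one-form which must first be shown to be closed. Here $F$ is constructed beforehand, and only the injectivity of $1+E$ is needed.
\end{remark}

\begin{remark}\label{r:spect}
The fact that there is just one extra variable, and that it is odd, was used only to invert $E$ on $\cF$. Replace $\K^{0|1}$ by any super vector space $X$, and prescribe the restriction of $F$ to $x^i=0$, $i\in I$, to be a given even series $G\in\K[[X,\hbar]]^{\geq3}$. Adding $G^n$ to the right-hand side of \eqref{eq:rec} then proves existence and uniqueness with this initial condition, and Lemma \ref{l:all} is unchanged. A result of this kind, which also allows other completions and terms of lower degree, is \cite[Theorem 2.12]{BBD}.
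\end{remark}

\section{Recursive System}\label{s:rec}

For completeness we derive the recursion of \cite[Theorem 2.20]{SQAS}. As in that paper, it is obtained by expanding the constraints. Consider a quadratic super quantum Airy structure,
\begin{equation}
L_i=\hbar\partial_i-\sum_{b,c}\Bigl(\tfrac12A_{ibc}\,x^bx^c+\hbar B_{ic}^b\,x^c\partial_b+\tfrac12\hbar^2C_i^{bc}\,\partial_b\partial_c\Bigr)-\hbar D_i,
\end{equation}
with coefficients in $\K$ and $A_{ibc}=(-1)^{|b||c|}A_{icb}$. Let $F$ be its free energy. For a list $\Phi=(a_1,\ldots,a_n)$ and a series $f$, put $f[\Phi]=\partial_{a_n}\cdots\partial_{a_1}f|_{x=0}$, and let $F_{g,n}[\Phi]$ be the coefficient of $\hbar^g$ in $F[\Phi]$. If $\Phi_1$ is a sublist of $\Phi$, let $\sigma_{\Phi_1\subset\Phi}$ be the Koszul sign for moving $\Phi_1$ to the front.

\begin{corollary}
The coefficients $F_{g,n}[\Phi]$ are graded symmetric, and satisfy
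\begin{align}
F_{g,n+1}[i,\Phi]={}&\delta_{g,0}\delta_{n,2}\,A_{ia_1a_2}+\delta_{g,1}\delta_{n,0}\,D_i
+\sum_{k=1}^n\sum_b\sigma_{a_k\subset\Phi}\,B_{ia_k}^b\,F_{g,n}[b,\Phi\setminus a_k]\nonumber\\
&+\frac12\sum_{b,c}C_i^{bc}\,F_{g-1,n+2}[c,b,\Phi]\nonumber\\
&+\frac12\sum_{b,c}C_i^{bc}\sum_{\substack{g_1+g_2=g\\ \Phi_1\sqcup\Phi_2=\Phi}}\sigma_{\Phi_1\subset\Phi}\,F_{g_1,n_1+1}[b,\Phi_1]\,F_{g_2,n_2+1}[c,\Phi_2],
\end{align}
where $n_1$ and $n_2$ are the lengths of $\Phi_1$ and $\Phi_2$.
\end{corollary}

\begin{proof}
Symmetry holds because derivatives supercommute. By \eqref{eq:psi}, the constraint $L_iZ=0$ reads
\begin{equation}
\partial_iF=\hbar D_i+\sum_{b,c}\Bigl(\tfrac12A_{ibc}\,x^bx^c+B_{ic}^b\,x^c\partial_bF+\tfrac12C_i^{bc}\bigl(\hbar\,\partial_b\partial_cF+\partial_bF\,\partial_cF\bigr)\Bigr).
\end{equation}
Apply $f\mapsto f[\Phi]$ to both sides, using $(\partial_bf)[\Phi]=f[b,\Phi]$ and the Leibniz rule
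\begin{equation}
(f_1f_2)[\Phi]=\sum_{\Phi_1\sqcup\Phi_2=\Phi}\sigma_{\Phi_1\subset\Phi}\,f_1[\Phi_1]\,f_2[\Phi_2],
\end{equation}
and take the coefficient of $\hbar^g$.
\end{proof}

\section{Conclusion and Open Questions}\label{s:concl}

We have seen that the two axioms of a super quantum Airy structure play separate roles. The form of the linear terms makes the single constraint $HZ=0$ uniquely solvable, and involutivity makes it equivalent to the whole system. Two questions are left open.
\begin{itemize}
\item Does the argument of Remark \ref{r:spect} extend to the full setting of \cite{BBD}, where the operators and the free energy may contain infinite sums in the unconstrained variables?
\item Since Lemma \ref{l:solve} does not use involutivity, neither would estimates derived from \eqref{eq:rec}. Can this recursion be used to obtain supersymmetric versions of the analyticity and growth results of \cite{Ruba,BEG}?
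\end{itemize}

\end{document}
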